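\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\Peel}{\textsc{Peel}}
\newcommand{\Prune}{\textsc{Prune}}

\begin{document}
\title{Computing Maximum Cliques in Hyperbolic Random Graphs\\ in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a maximum clique of a hyperbolic random graph with $n$ vertices and $m$ edges can be computed in $O(n+m)$ expected time, for every fixed value $\alpha>0$ of the parameter governing the degree distribution. The algorithm is given only the graph, and its answer is always correct. For $1/2<\alpha<1$, Oh and Oh obtained $O(m+n^{4.5(1-\alpha)})$ expected time with a geometric representation and $O(m+n^{6(1-\alpha)})$ without one. Our analysis rests on a sharp estimate of the clique number. For $0<\alpha<1$, with high probability, it exceeds the number of vertices within half the radius of the disk by $\Theta(n^{(1-\alpha)/3}\log n)$. This answers a question of Baguley, Maus, Ruff and Skretas.
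\end{abstract}

\section{Introduction}
Many large networks have heavy-tailed degrees and strong clustering. Hyperbolic random graphs~\cite{krioukov} produce both features from one geometric rule: place $n$ random points in a hyperbolic disk of radius $R=2\ln n+C$, and join two points if their distance is at most $R$. A parameter $\alpha$ governs the radial distribution. For $\alpha>1/2$, the expected number of edges is $O(n)$ and the degrees follow a power law with exponent $2\alpha+1$~\cite{gpp}. The model is therefore a natural setting for the average-case analysis of problems that are hard in general.

We consider the maximum clique problem. The vertices within distance $R/2$ of the center form a clique, called the \emph{core}. For $\alpha<1$, its size $\sigma$ is $\Theta(n^{1-\alpha})$, which is within a constant factor of the clique number $\omega$~\cite{bfk}. The difficulty is to find an exact optimum and to certify it, especially when the coordinates of the vertices are unknown.

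\subparagraph{Previous Work.}
Bl\"asius, Friedrich and Krohmer~\cite{bfk} adapted the algorithm of Clark, Colbourn and Johnson~\cite{ccj} for unit disk graphs and solved the problem in $O(mn^{2.5})$ time, given the coordinates. They also treated $\alpha\ge1$, where there are few maximal cliques. For $1/2<\alpha<1$, Oh and Oh~\cite{ohoh} showed that deleting vertices of small degree leaves a kernel with $O(n^{1-\alpha})$ vertices. This gives $O(m+n^{4.5(1-\alpha)})$ expected time with coordinates. Combined with the edge elimination orderings of Raghavan and Spinrad~\cite{rs}, it gives $O(m+n^{6(1-\alpha)})$ expected time without them. These are the best bounds we know of for this range. They are linear only for $\alpha\ge7/9$ and $\alpha\ge5/6$, respectively.

For Euclidean unit disk graphs with coordinates, the running time has been reduced to $O(n^{2.5}\log n)$ by Espenant, Keil and Mondal~\cite{ekm}, and to $n^{7/3+o(1)}$ by Chan (see~\cite{km}). Very recently, da Fonseca, de Figueiredo and Pereira de S\'a~\cite{ffs} gave algorithms that need no coordinates: a deterministic one taking $n^{3+o(1)}$ time and a Monte Carlo one taking $n^{7/3+o(1)}$ expected time. Even if the best of these bounds were transferred to the hyperbolic kernel, the resulting term $n^{7(1-\alpha)/3+o(1)}$ would be superlinear for $\alpha<4/7$.

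On the structural side, Baguley, Maus, Ruff and Skretas~\cite{bmrs} proved for $1/2<\alpha<1$ that $\sigma+1\le\omega\le((4/3)^{\alpha/2}+o(1))\sigma$ with high probability, and asked whether $\omega/\sigma\to1$. They also showed that the degeneracy exceeds $\omega$ by a constant factor. Thus deleting vertices of small degree cannot isolate a maximum clique.

\subparagraph{Our results.}
For every fixed $\alpha>0$ and $C$, we compute a maximum clique in $O(n+m)$ expected time (Theorem~\ref{thm:main}), which is the time needed to read the graph. For $\alpha>1/2$ this is $O(n)$. The algorithm uses neither the coordinates nor the parameters. It is also robust: on an arbitrary graph, it either returns a maximum clique or correctly reports that the graph cannot arise in the model.

For $0<\alpha<1$, we also prove that with high probability
\[
\omega=\sigma+\Theta\bigl(n^{(1-\alpha)/3}\log n\bigr),
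\]
and that every maximum clique agrees with the core outside a thin annulus (Theorem~\ref{thm:size}). In particular, $\omega/\sigma\to1$.

The two results are connected as follows. We map each clique into a planar convex body that is a rotated copy of its own polar. The Blaschke--Santal\'o inequality then shows that a clique loses vertices in expectation when it deviates from the core, and the matching theorem of Leighton and Shor~\cite{ls} limits what it can regain by chance. The same statement holds in a random subset of the vertices. The algorithm splits the kernel into random classes, solves each class exactly, and adds up the results to certify that most vertices outside the core are in no large clique. After three such rounds, the remaining instance can be solved directly.

\section{Preliminaries}
Throughout, $\alpha>0$ and $C$ are fixed and $n$ is sufficiently large. Hidden constants may depend on $\alpha$ and $C$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-c})$ for every constant $c$. Our failure bounds are uniform, so we may intersect polynomially many such events. We write $\Gamma(v)$ for the set of neighbors of $v$, and $\avg{g}$ for the mean of a function $g$ on $[0,2\pi]$.

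\subsection{Hyperbolic Random Graphs}
A point $p$ of the hyperbolic plane has polar coordinates $(r_p,\phi_p)$ about the origin $o$. Let $B_p(r)$ be the closed disk of radius $r$ centered at $p$, and let $R=2\ln n+C$. Let $\mu$ be the distribution on $B_o(R)$ with uniform angle and independent radius of density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$. A graph $G=(V,E)$ from $\mathcal G_{n,\alpha,C}$ has $n$ independent points from $\mu$ as its vertices. Two points are \emph{adjacent} if their distance is at most $R$. We call a graph \emph{admissible} if it arises in this way from some points of $B_o(R)$, for some $R$. Induced subgraphs of admissible graphs are admissible.

The vertices are numbered $1,\dots,n$ in the order in which they are sampled. If the input may have been renumbered, we first permute the numbers at random. Our algorithm uses no other randomness.

The \emph{level} of $p$ is $s_p=r_p-R/2$, and $D_s=B_o(R/2+s)$ is the set of points of level at most $s$. The core is $V\cap D_0$. Its size is $\sigma$, and its expected size is
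\[
N=n\mu(D_0)=\Theta(n^{1-\alpha}).
\]

Let $\Delta\in[0,\pi]$ be the angle between two points $p,p'$ with radii $r,r'$. The law of cosines can be written as
\begin{align}
\sinh^2\tfrac{d(p,p')}{2}
&=\sinh^2\tfrac{r-r'}{2}+\sinh r\sinh r'\sin^2\tfrac{\Delta}{2}\notag\\
&=\sinh^2\tfrac{r-r'}{2}\cos^2\tfrac{\Delta}{2}+\sinh^2\tfrac{r+r'}{2}\sin^2\tfrac{\Delta}{2}.\label{eq:cos}
\end{align}
Put $u_p=\sinh r_p/\sinh(R/2)$. Then $p$ and $p'$ are adjacent if and only if
\begin{equation}\label{eq:adj}
u_pu_{p'}\sin^2\tfrac{\Delta}{2}+\frac{\sinh^2((r-r')/2)}{\sinh^2(R/2)}\le1 .
\end{equation}

The \emph{height} of $p$ is $z_p=\mu(B_o(r_p))/\mu(D_0)$. Under $\mu$, the pair $(\phi_p,z_p)$ is uniform in the rectangle $[0,2\pi)\times[0,1/\mu(D_0)]$, and $D_0$ corresponds to $z\le1$. Write $z_p=F(u_p)$, so that $F$ is increasing and $F(1)=1$. We have $d\ln u/dr=\coth r$ and
\[
F'(u)=\frac{\alpha\sinh(\alpha r)}{\cosh(\alpha R/2)-1}\cdot\frac{\sinh(R/2)}{\cosh r},\qquad
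F''(u)=F'(u)\,(\alpha\coth(\alpha r)-\tanh r)\,\frac{\sinh(R/2)}{\cosh r}.
\]
Hence, uniformly for $u$ in any fixed compact subset of $(0,\infty)$,
\begin{equation}\label{eq:F}
F'(u)\to\alpha u^{\alpha-1}\quad\text{and}\quad F''(u)\to\alpha(\alpha-1)u^{\alpha-2}\qquad(n\to\infty).
\end{equation}

\subparagraph{Properties of the model.}
For $p\in B_o(R)$, the disk $B_p(R)$ is convex and contains $o$. So \emph{moving a point straight towards $o$ preserves all its adjacencies}. A graph is \emph{co-bipartite} if its vertex set is the union of two cliques. The next lemma is due to Bl\"asius, Friedrich, Katzmann and Stephan.

\begin{lemma}[{\cite[Lemma 7]{bfks}}]\label{lem:outer}
In an admissible graph, the neighbors of a vertex $v$ of largest radius induce a co-bipartite graph.
\end{lemma}
\begin{proof}
Assume $\phi_v=0$, and let $x,y\in\Gamma(v)$ with $0\le\phi_x\le\phi_y\le\pi$. By~\eqref{eq:adj}, the point $(r_v,\phi_x)$ is adjacent to $y$. Moving it towards $o$ shows that $x$ is adjacent to $y$. The other half-plane is symmetric.
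\end{proof}

The \emph{inner degree} $\iota(v)$ is the number of neighbors of $v$ whose radius is at most $r_v$.

\begin{lemma}\label{lem:inner}
Let $\gamma=\min\{1,3\alpha/2\}$. Given the position of $v$, the variable $\iota(v)$ is binomial with mean $O(Ne^{(\alpha-\gamma)s_v})$.
\end{lemma}
\begin{proof}
Let $r=r_v$. If a point of radius $r'\ge R-r$ is adjacent to $v$, then~\eqref{eq:cos} gives
$\Delta/\pi\le\sin\frac\Delta2\le\sinh\frac R2/\sinh\frac{r+r'}2\le e^{(R-r-r')/2}$.
So for every $r'$, the fraction of the circle of radius $r'$ that is adjacent to $v$ is at most $\min\{1,e^{(R-r-r')/2}\}\le e^{\gamma(R-r-r')/2}$. Since $\gamma<2\alpha$, the mean is at most
\[
O(n)\int_0^r e^{\gamma(R-r-r')/2}e^{-\alpha(R-r')}\,dr'=O\bigl(ne^{-\alpha R/2}e^{(\alpha-\gamma)s_v}\bigr).\qedhere
\]
\end{proof}

Near the boundary of the core, non-adjacent points are almost antipodal.

\begin{lemma}\label{lem:anti}
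Fix a constant $s_0\ge1$, and let $p,p'$ be points at angle $\Delta$.
\begin{enumerate}
\item[(a)] If $0<s\le s_0$ and $p,p'\in D_s$ are not adjacent, then $s_p,s_{p'}\in[-s,s]$ and $\Delta\ge\pi-2\pi\sqrt s$.
\item[(b)] If $0<s\le1$, $s_p\ge4s$, $s_{p'}\ge-2s$ and $\Delta\ge\pi-\sqrt s$, then $p$ and $p'$ are not adjacent.
\end{enumerate}
\end{lemma}
\begin{proof}
We use that $1\le\coth r\le3/2$ for $r\ge R/2-2s_0$. In (a), the triangle inequality gives $s_p+s_{p'}>0$, which is the first claim. Moreover, $u_pu_{p'}\le e^{3s}$, and the second term of~\eqref{eq:adj} is at most $s$. Thus $\sin^2\frac\Delta2\ge1-4s$, and $(\pi-\Delta)/\pi\le\cos\frac\Delta2\le2\sqrt s$. In (b), the first term of~\eqref{eq:adj} is at least $e^{4s-3s}(1-s/4)>1$.
\end{proof}

\subsection{Algorithmic and Probabilistic Tools}
The \emph{$k$-core} of a graph is its largest induced subgraph of minimum degree at least $k$. (It should not be confused with the core $V\cap D_0$.) The \emph{degeneracy} $\kappa$ is the largest $k$ for which the $k$-core is nonempty. Both can be found in linear time by repeatedly deleting a vertex of minimum degree~\cite{mb}. We use two further deterministic algorithms.
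\begin{itemize}
\item A maximum independent set of a bipartite graph with $M$ vertices and edges can be found in $M^{1+o(1)}$ time, by K\H onig's theorem and the maximum flow algorithm of~\cite{flow}.
\item The connected components of such a graph, bipartite or not, can be maintained under edge insertions and deletions in $O(\log^2M)$ amortized time per update~\cite{hlt}.
\end{itemize}

We use two standard tail bounds~\cite{dp}. By the Chernoff bound, a binomial variable with mean $M$ deviates from $M$ by $x\le M$ or more with probability at most $2e^{-x^2/(3M)}$. By the bounded differences inequality, if a function of $k$ independent variables changes by at most $2$ when one variable changes, then it deviates from its mean by $x$ or more with probability at most $2e^{-x^2/(2k)}$.

Finally, we need two theorems on random matchings. We state the first in the form given in~\cite{talagrand}, with the grid points replaced by the cells that contain them.

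\begin{theorem}[Leighton and Shor~\cite{ls}]\label{thm:ls}
There is a constant $c$ such that for $k\ge2$ independent uniform points in the unit square, the following holds with probability at least $1-c\exp(-(\log k)^{3/2}/c)$. The square can be partitioned into $k$ cells of area $1/k$, one for each point, so that each cell lies within distance $ck^{-1/2}\log^{3/4}k$ of its point.
\end{theorem}

\begin{theorem}[Shor~\cite{shor}; see also~\cite{rt}]\label{thm:shor}
Give $k$ independent uniform points in the unit square independent uniform signs. A plus point may be matched to a minus point that it dominates in both coordinates. Then the expected number of points left unmatched by a maximum matching is $\Omega(\sqrt k\log^{3/4}k)$.
\end{theorem}

\section{Size and Location of a Maximum Clique}\label{sec:structure}
In this section and the next, we assume $0<\alpha<1$. Then $\gamma>\alpha$ in Lemma~\ref{lem:inner}, so we can fix a constant $s_0\ge1$ such that a vertex outside $D_{s_0}$ has expected inner degree at most $N/8$. By the Chernoff bound, w.o.p.
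\begin{equation}\label{eq:basic}
\sigma=(1+o(1))N,\qquad |V\cap D_{s_0}|=O(N),\qquad \iota(v)\le N/4\ \text{ for all }v\in V\setminus D_{s_0}.
\end{equation}
A clique that is not contained in $D_{s_0}$ then has at most $N/4+1$ vertices, so we concentrate on cliques in $D_{s_0}$.

The algorithm will need our estimates for subsets of $V$ as well. A \emph{sample of weight $q$} is a set $X$ of vertices whose numbers are fixed in advance, where $q=|X|\mu(D_0)\ge N^{1/3}$. Thus $V$ is a sample of weight $N$.

\subsection{Enclosing a Clique by a Curve}
We first show that every clique lies below the graph of a function in the $(\phi,z)$-plane. The more this function varies, the smaller the area below it must be.

\begin{lemma}\label{lem:curve}
There is a constant $c_0>0$ with the following property. Let $K\subseteq D_{s_0}$ be a finite set of pairwise adjacent points whose largest level is $s\ge0$. Then there is a positive, $2\pi$-periodic Lipschitz function $g$ with $z_p\le g(\phi_p)$ for all $p\in K$, such that its total variation $a$ over one period satisfies
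\[
|g-1|\le a,\qquad a\ge c_0s,\qquad \avg{g}\le1-c_0a^2 .
\]
\end{lemma}
\begin{proof}
Map $p\in K$ to the vector $\hat p=\sqrt{u_p}\,(\cos\frac{\phi_p}2,\sin\frac{\phi_p}2)\in\mathbb R^2$. By~\eqref{eq:adj},
\[
\det(\hat p,\hat p')^2=u_pu_{p'}\sin^2\tfrac\Delta2\le1\qquad\text{for all }p,p'\in K .
\]
Let $A=\max_{p\in K}u_p$, so that $e^s\le A\le e^{2s_0}$. The bound $|\det|\le1$ remains true for all pairs if we add the Euclidean disk of radius $A^{-1/2}$ about the origin. By Zorn's lemma, we can extend this set to a maximal set $L\subseteq\mathbb R^2$ with $|\det|\le1$ on all pairs. By maximality,
\[
L=\{y\in\mathbb R^2: |\det(x,y)|\le1\text{ for all }x\in L\}.
\]
So $L$ is an origin-symmetric convex body, it lies in the disk of radius $A^{1/2}$, and it equals its polar $L^\circ$ rotated by a right angle. (The boundary of such a body is a \emph{Radon curve}; see~\cite{ms}.)

Let $h$ be the support function of $L$, and let $f$ be the square of its radial function. Then $f(\theta)=h(\theta+\pi/2)^{-2}$. The function $f$ is Lipschitz and $\pi$-periodic, with $f\ge1/A$ and $\max f=A$. We use two classical facts about symmetric planar convex bodies (see~\cite{schneider}):
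\[
\operatorname{area}(L)\operatorname{area}(L^\circ)\le\pi^2,\qquad
\operatorname{area}(L)=\pi\avg{f}=\pi\avg{h^2-h'^2}.
\]
The first is the Blaschke--Santal\'o inequality, and here it gives $\avg f\le1$. Since $\avg{h^2}=\avg{1/f}$, the second gives
\begin{equation}\label{eq:energy}
\avg{h'^2}=\avg{1/f-f}=2(1-\avg f)+\avg{(f-1)^2/f}.
\end{equation}

Define $g(\phi)=F(f(\phi/2))$. For $p\in K$ we have $\hat p\in L$, so $u_p\le f(\phi_p/2)$ and $z_p\le g(\phi_p)$. As $\alpha<1$, by~\eqref{eq:F} there is a constant $c>0$ with $F(u)\le1+F'(1)(u-1)-c(u-1)^2$ on $[e^{-2s_0},e^{2s_0}]$. Hence
\[
1-\avg g\ \ge\ F'(1)(1-\avg f)+c\avg{(f-1)^2}.
\]
Both terms on the right are nonnegative and $f\ge e^{-2s_0}$, so~\eqref{eq:energy} shows that $1-\avg g=\Omega(\avg{h'^2})$. The chain rule and the Cauchy--Schwarz inequality give $a=O(\avg{|h'|})=O(\avg{h'^2}^{1/2})$. Thus $1-\avg g=\Omega(a^2)$.

Finally, $\avg f\le1\le\max f$, so $g$ takes the value $1$. Therefore $|g-1|\le a$, and in particular $a\ge F(A)-1=\Omega(s)$.
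\end{proof}

\subsection{Counting the Vertices below a Curve}
The curve in Lemma~\ref{lem:curve} depends on the random points. We therefore need an estimate that holds for all curves at once.

\begin{lemma}\label{lem:count}
Let $X$ be a sample of weight $q$, and let $a_0$ be a constant. W.o.p., the following holds for every $a\in[q^{-1/3},a_0]$ and every positive periodic Lipschitz function $g$ with $|g-1|\le a$ and total variation at most $a$:
\[
|\{v\in X: z_v\le g(\phi_v)\}|\le|X\cap D_0|+q(\avg g-1)+O(\sqrt{qa}\log^{3/4}n).
\]
\end{lemma}
\begin{proof}
By rounding $a$ up to a power of two, it suffices to treat one value of $a$. Consider the strip of heights in $[\max\{0,1-a\},1+a]$, whose width $\eta$ lies in $[a,2a]$. W.o.p., it contains $k=q\eta+O(\sqrt{qa}\log^{3/4}n)$ vertices of $X$. Condition on $k$, and scale the strip to the unit square. The $k$ points are now independent and uniform, and $\log k=\Theta(\log n)$. So w.o.p.\ the partition in Theorem~\ref{thm:ls} exists, with distance $\xi=O(k^{-1/2}\log^{3/4}k)$.

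After scaling, the graph of $g$ has length at most $2$. A cell that is not on the same side of the graph as its point, entirely, lies within distance $2\xi$ of the graph. These cells have total area $O(\xi)$. So the number of points on or below the graph differs from $k$ times the area below it by $O(k\xi)=O(\sqrt{qa}\log^{3/4}n)$. The same holds for the constant function $1$. The two areas differ by $(\avg g-1)/\eta\in[-1,1]$, and subtracting the two estimates proves the lemma.
\end{proof}

The next lemma is the main tool in the analysis of the algorithm.

\begin{lemma}\label{lem:stable}
There are constants $c_1,c_2>0$ such that for any sample $X$ of weight $q$, w.o.p.\ every nonempty clique $K\subseteq X\cap D_{s_0}$ satisfies
\[
|K|\le|X\cap D_0|-c_1qs^2+c_2q^{1/3}\log n,\qquad\text{where } s=\max\{0,\max_{v\in K}s_v\}.
\]
\end{lemma}
\begin{proof}
If $K\subseteq D_0$, there is nothing to prove. Otherwise take $g$ and $a$ from Lemma~\ref{lem:curve}. Since $\avg g>0$, we have $a\le c_0^{-1/2}$. Lemma~\ref{lem:count}, applied with $\max\{a,q^{-1/3}\}$, gives
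\[
|K|\le|X\cap D_0|-c_0qa^2+O(\sqrt{qa}\log^{3/4}n)+O(q^{1/3}\log^{3/4}n).
\]
Write $\sqrt{qa}\log^{3/4}n=(qa^2)^{1/4}(q^{1/3}\log n)^{3/4}$. By Young's inequality, the third term is at most $\frac12c_0qa^2+O(q^{1/3}\log n)$. The lemma follows from $a\ge c_0s$.
\end{proof}

The balance between a quadratic loss and a random gain in this proof resembles the one studied by Otto, Palmieri and Wagner~\cite{opw} for curves in a Brownian potential, where a logarithmic factor also appears.

\subsection{Constructing a Clique Larger than the Core}
We now show that the error term in Lemma~\ref{lem:stable} has the right order. The idea is to push the boundary of the core outwards at some angles and inwards at the antipodal angles.

\begin{lemma}\label{lem:lower}
W.o.p., $\omega\ge\sigma+\Omega(N^{1/3}\log n)$.
\end{lemma}
\begin{proof}
Let $\lambda=\varepsilon N^{-1/3}\log^{1/2}n$ and $z_0=1-c_3\lambda^2$. We first choose a large constant $c_3$ and then a small constant $\varepsilon>0$. No hidden constant below depends on either of them. For a $\lambda$-Lipschitz function $g$ with $g(\phi+\pi)=-g(\phi)$, let
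\[
K_g=\{v\in V: z_v\le z_0+g(\phi_v)\}.
\]

We claim that $K_g$ is a clique. Since moving towards $o$ preserves adjacency, it suffices to consider two points $p,p'$ on the curve $z=z_0+g(\phi)$. Let their angle be $\Delta=\pi-\theta$. Then $g(\phi_p)+g(\phi_{p'})\le\lambda\theta$. Also $|g|\le\pi\lambda/2$, so $|z_p-1|\le2\lambda$. By~\eqref{eq:F}, $\ln u_p=\tau(z_p-1)+O(\lambda^2)$ with $\tau=1/F'(1)=1/\alpha+o(1)$, and likewise for $p'$. Using $\cos^2\frac\theta2\le e^{-\theta^2/4}$ and $\tau\lambda\theta-\theta^2/4\le\tau^2\lambda^2$, we get
\[
u_pu_{p'}\sin^2\tfrac\Delta2\le\exp\bigl(\tau\lambda\theta-\theta^2/4-2\tau c_3\lambda^2+O(\lambda^2)\bigr)\le1-\lambda^2
\]
when $c_3$ is large enough. The second term of~\eqref{eq:adj} is $o(\lambda^2)$, so the claim follows.

To choose $g$, consider the rhombus $\Lambda=\{(\phi,w):|w|\le\lambda\min\{\phi,\pi-\phi\}\}$. A vertex $v$ gives a plus point $(\phi_v,z_v-z_0)$ if this pair is in $\Lambda$. It gives a minus point $(\phi_v-\pi,z_0-z_v)$ if this pair is in $\Lambda$. W.o.p., there are $k=\Theta(N\lambda)$ signed points. Given $k$, they are independent and uniform in $\Lambda$, with independent uniform signs. In the coordinates $(w+\lambda\phi,w-\lambda\phi)$, the rhombus is an axis-parallel square, and $(\phi',w')$ dominates $(\phi,w)$ exactly when $w\le w'-\lambda|\phi-\phi'|$.

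Let $Y$ be the number of unmatched plus points in a maximum matching as in Theorem~\ref{thm:shor}. By that theorem and the symmetry between the signs, $\mathbb E[Y\mid k]=\Omega(\sqrt k\log^{3/4}k)$. Changing one point changes $Y$ by at most $2$. So w.o.p.\ $Y=\Omega(\sqrt k\log^{3/4}k)$, by the bounded differences inequality. By the deficiency form of Hall's theorem, some set $P$ of plus points dominates only $|P|-Y$ minus points. For $\phi\in[0,\pi]$, define
\[
g(\phi)=\max\Bigl\{-\lambda\min\{\phi,\pi-\phi\},\ \max_{(\phi',w')\in P}\bigl(w'-\lambda|\phi-\phi'|\bigr)\Bigr\}.
\]
This function is $\lambda$-Lipschitz and vanishes at $0$ and $\pi$. So its graph lies in $\Lambda$, and we can extend it by $g(\phi+\pi)=-g(\phi)$.

Let $\operatorname{ex}(g)$ be the number of plus points on or below the graph of $g$, less the number of minus points strictly below it. The former include $P$, and the latter are dominated by $P$. Hence $\operatorname{ex}(g)\ge Y$. A plus point belongs to $K_g$ when it is on or below the graph, and a minus point belongs to $K_g$ when it is on or above the graph. Comparing $g$ with the zero function, we obtain
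\[
|K_g|-|K_0|=\operatorname{ex}(g)-\operatorname{ex}(0).
\]
Now $\operatorname{ex}(0)$ is a sum of $k$ independent variables in $\{-1,0,1\}$ with mean zero, so w.o.p.\ it is at most $Y/2$. By the Chernoff bound, w.o.p.\ $|K_0|\ge\sigma-2c_3N\lambda^2$. Therefore
\[
|K_g|\ge\sigma+\bigl(\Omega(\sqrt\varepsilon)-2c_3\varepsilon^2\bigr)N^{1/3}\log n,
\]
and it remains to take $\varepsilon$ small.
\end{proof}

\begin{theorem}\label{thm:size}
Let $G$ be drawn from $\mathcal G_{n,\alpha,C}$ with $0<\alpha<1$. W.o.p.,
\[
\omega=\sigma+\Theta(n^{(1-\alpha)/3}\log n),
\]
and every maximum clique $K$ satisfies $V\cap D_{-s}\subseteq K\subseteq D_s$ for some $s=O(n^{-(1-\alpha)/3}\log^{1/2}n)$.
\end{theorem}
\begin{proof}
By~\eqref{eq:basic}, every maximum clique $K$ lies in $D_{s_0}$. The estimate on $\omega$ follows from Lemma~\ref{lem:stable} with $X=V$ and from Lemma~\ref{lem:lower}. Since $|K|\ge\sigma$, Lemma~\ref{lem:stable} also gives $K\subseteq D_s$ with $c_1Ns^2=c_2N^{1/3}\log n$. Every vertex in $D_{-s}$ is adjacent to all points of $D_s$, so it belongs to $K$.
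\end{proof}

\section{Linear-Time Robust Algorithm for the Maximum Clique Problem}\label{sec:algo}
Theorem~\ref{thm:size} confines the difficulty to a thin annulus. To use this, we must find the annulus without coordinates, and we must certify that the vertices we discard are useless on the actual input. We describe two subroutines and then combine them.

\subsection{Peeling Vertices with Co-bipartite Neighborhoods}
The first subroutine, $\Peel(H,b)$, takes a graph $H$ and a threshold $b\in\mathbb Z\cup\{\infty\}$. Let $T$ be the set of vertices adjacent to all other vertices of $H$. We maintain a set $W$, initially $V(H)$. A vertex $v\in W\setminus T$ is \emph{ready} if it has not been processed and $\Gamma(v)\cap W$ induces a co-bipartite graph. As long as some vertex $v$ is ready, we process it: we compute a largest clique $K_v$ of $H[W]$ containing $v$, and we delete $v$ from $W$ if $|K_v|\le b$. We return the final set $W$.

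For $b=\infty$, this is a vertex version of the greedy elimination of Raghavan and Spinrad~\cite{rs}. Da Fonseca et al.~\cite{ffs} use the same implementation, by dynamic connectivity and maximum flow, to peel neighborhoods in unit disk graphs.

\begin{lemma}\label{lem:peel}
Let $H$ have at most $n$ vertices, and let its complement have $\bar n$ non-isolated vertices and $\bar m$ edges. Given an adjacency matrix, $\Peel(H,b)$ takes $O(|V(H)|^2)+\bar n\bar m\,n^{o(1)}$ time. Its output $W$ has the following properties.
\begin{enumerate}
\item[(a)] Every clique of $H$ with more than $b$ vertices is contained in $W$.
\item[(b)] Let $b=\infty$. If $W=T$, then the largest among $T$ and the cliques $K_v$ is a maximum clique of $H$. If $H$ is admissible, then $W=T$.
\item[(c)] Let $H$ be an induced subgraph of $G$ with clique number greater than $b$. If all its cliques with more than $b$ vertices lie in $D_s$, then $W\subseteq D_s$.
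\end{enumerate}
\end{lemma}
\begin{proof}
If $v$ is the first vertex of a clique $K$ to be deleted, then $|K|\le|K_v|\le b$. This proves (a) and the first part of (b). Suppose that $H$ is admissible and that $W\ne T$ at the end. Let $v$ have the largest radius in $W\setminus T$. By Lemma~\ref{lem:outer}, $\Gamma(v)\cap(W\setminus T)$ induces a co-bipartite graph, and adding $T$ preserves this. Since $v$ is not ready, it was processed and kept, so $|K_v|>b$. This is impossible for $b=\infty$, which completes (b). In (c), it gives $v\in D_s$, and hence $W\setminus T\subseteq D_s$. Also $T\subseteq D_s$, because $T$ is contained in every maximum clique.

For the running time, we build the complement of $H$ and set $T$ aside. For each of the other $\bar n$ vertices $v$, we maintain the components of the complement of $H[\Gamma(v)\cap(W\setminus T)]$ and of its bipartite double cover. A graph is bipartite exactly when its double cover has twice as many components as the graph itself. So we detect when $v$ becomes ready using $O(\bar m)$ updates in total. Computing $K_v\setminus T$ takes one bipartite independent set computation. As $\bar n\le2\bar m$, the cost is $\bar m\,n^{o(1)}$ for each $v$.
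\end{proof}

By part (b), we can find a maximum clique of any admissible graph in $n^{3+o(1)}$ time. Whenever a call with $b=\infty$ ends with $W\ne T$, we stop and report that the input is not admissible.

\subsection{Removing Vertices Using Random Subgraphs}
The second subroutine, $\Prune(U,t,\delta)$, takes a set $U\subseteq V$ and positive integers $t$ and $\delta$. Let $V_1,\dots,V_t$ be the classes of the vertex numbers modulo $t$, and let $H_i=G[U\cap V_i]$.
\begin{enumerate}
\item For each $i$, compute the clique number $\omega_i$ of $H_i$ by $\Peel(H_i,\infty)$.
\item For each $i$, compute $W_i=\Peel(H_i,\omega_i-\delta)$, and let $Z_i$ be the set of vertices of $W_i$ that are adjacent to all other vertices of $W_i$.
\item Remove every $v\in U$ that has at least $\delta$ non-neighbors in $Z_i\setminus\{v\}$ for every $i$.
\end{enumerate}
The subroutine returns the set $U'$ of remaining vertices and the number $\beta=\sum_i(\omega_i-\delta)$. The following certificate is valid in every graph.

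\begin{lemma}\label{lem:cert}
Every clique $K\subseteq U$ that is not contained in $U'$ has at most $\beta$ vertices.
\end{lemma}
\begin{proof}
Let $v\in K\setminus U'$, and suppose that $|K\cap V_i|>\omega_i-\delta$ for some $i$. Then $K\cap V_i\subseteq W_i$ by Lemma~\ref{lem:peel}(a), so $(K\cap V_i)\cup Z_i$ is a clique of $H_i$. At least $\delta$ vertices of $Z_i\setminus\{v\}$ are not adjacent to $v$, and these are not in $K$. So this clique has more than $\omega_i$ vertices, a contradiction. Summing over $i$ proves the lemma.
\end{proof}

To analyze $\Prune$ on a random graph, we fix one event. A \emph{box} is the set of points whose angle lies in an arc of length $\theta$ and whose level lies in a subinterval of $[-s_0,s_0]$ of length $\ell$. For a sample $X$ of weight $q$, w.o.p.\ every box with $q\theta\ell\ge\log^2n$ contains $\Theta(q\theta\ell)$ vertices of $X$. Indeed, the Chernoff bound covers the polynomially many such boxes with corners on a grid of mesh $O(n^{-2})$, even with $\frac12\log^2n$ in place of $\log^2n$. Every other box lies between two of these with comparable side lengths.

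Let $\mathcal E$ be the event that~\eqref{eq:basic} holds, and that this box estimate and the conclusion of Lemma~\ref{lem:stable} hold for every class modulo every $t\le N^{0.6}$. Then $\mathcal E$ holds w.o.p. Because $\mathcal E$ covers all these values of $t$, we may let $t$ depend on the graph.

\begin{lemma}\label{lem:round}
Assume $\mathcal E$. Let $y\in(0.4,1)$ be a constant, $t=\Theta(N^{1-y})$ and $\delta=\Theta(N^{y/3+0.02})$. If $V\cap D_0\subseteq U\subseteq D_{s_0}$, then $\Prune(U,t,\delta)$ returns $U'$ and $\beta$ with
\[
\beta<\sigma\qquad\text{and}\qquad V\cap D_0\subseteq U'\subseteq D_{s'}\quad\text{for some } s'=\Theta(N^{0.01-y/3}).
\]
\end{lemma}
\begin{proof}
Let $q=N/t=\Theta(N^y)$, so that every class has weight between $q/2$ and $2q$. Let $\sigma_i=|V_i\cap D_0|$, and put $s=2\sqrt{\delta/(c_1q)}=\Theta(N^{0.01-y/3})$. The error term in Lemma~\ref{lem:stable} is $O(q^{1/3}\log n)$, which is less than $\delta$. Therefore
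\[
\sigma_i\le\omega_i<\sigma_i+\delta .
\]
Summing over $i$ gives $\beta<\sigma$. Applying Lemma~\ref{lem:cert} to the core, we get $V\cap D_0\subseteq U'$.

By Lemma~\ref{lem:stable} again, a clique of $H_i$ that is not contained in $D_s$ has fewer than $\sigma_i-2\delta+\delta\le\omega_i-\delta$ vertices. So $W_i\subseteq D_s$ by Lemma~\ref{lem:peel}(c). The clique $V_i\cap D_0$ has more than $\omega_i-\delta$ vertices, so it is contained in $W_i$ by Lemma~\ref{lem:peel}(a). The triangle inequality now gives $V_i\cap D_{-s}\subseteq Z_i$.

Let $v\in U\setminus D_{4s}$. Consider the box of points with level in $[-2s,-s]$ and angle within $\sqrt s$ of $\phi_v+\pi$. By Lemma~\ref{lem:anti}(b), none of them is adjacent to $v$. For each $i$, the box contains $\Theta(qs^{3/2})=\Theta(\delta/\sqrt s)$ vertices of $V_i$, all of them in $Z_i$. This number exceeds $\delta$, since $s=o(1)$. Hence $v$ is removed, and we can take $s'=4s$.
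\end{proof}

A thinner annulus allows us to handle larger classes in the same time.

\begin{lemma}\label{lem:time}
Assume $\mathcal E$. Let $t\le N^{0.6}$, $q=N/t$ and $U\subseteq D_s$, where $s\le s_0$ and $qs^{3/2}=N^{\Omega(1)}$. Given an adjacency matrix of $G[U]$, running $\Peel$ on all the graphs $G[U\cap V_i]$ takes $O(N^2)+N^{1+o(1)}q^2s^{7/2}$ time. The same bound holds for $\Prune(U,t,\delta)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:anti}(a) and the box estimate, the complement of $G[U\cap V_i]$ has $O(qs)$ non-isolated vertices and maximum degree $O(qs^{3/2})$. So $\bar n\bar m=O(q^3s^{7/2})$ in Lemma~\ref{lem:peel}. There are $t=N/q$ classes, and $n^{o(1)}=N^{o(1)}$. The quadratic terms in Lemma~\ref{lem:peel}, the sets $Z_i$ and Step~3 take $O(|U|^2+t|U|+t)=O(N^2)$ time in total.
\end{proof}

\subsection{Combining the Subroutines}
We begin with a kernel, as Oh and Oh~\cite{ohoh} do, but we take the degree threshold from the degeneracy. We may assume that $G$ has an edge.
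\begin{enumerate}
\item Compute the degeneracy $\kappa$, and set $\beta_0=\lceil\kappa/3\rceil$. Let $U_0$ be the vertex set of the $\beta_0$-core, and build the adjacency matrix of $G[U_0]$.
\item Let $(y_1,y_2,y_3)=(0.48,\,0.75,\,0.9)$. For $j=1,2,3$, compute
\[
(U_j,\beta_j)=\Prune\bigl(U_{j-1},\ \lceil\kappa^{1-y_j}\rceil,\ \lceil\kappa^{y_j/3+0.02}\rceil\bigr).
\]
\item Compute a maximum clique $K^*$ of $G[U_3]$ by $\Peel(G[U_3],\infty)$.
\item If $|K^*|\ge\max_{0\le j\le3}\beta_j$, return $K^*$. Otherwise, return the maximum clique found by $\Peel(G,\infty)$.
\end{enumerate}

\begin{theorem}\label{thm:dense}
On every graph, this algorithm takes $n^{3+o(1)}$ time, and either returns a maximum clique or correctly reports that the graph is not admissible. On a graph drawn from $\mathcal G_{n,\alpha,C}$ with $0<\alpha<1$, it takes $O(n+m)$ time w.o.p., and its expected running time is $O(n+\mathbb E[m])$.
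\end{theorem}
\begin{proof}
Let $K$ be a clique that is not contained in $U_3$, and let $j$ be the first index with $K\not\subseteq U_j$. Then $|K|\le\beta_j$. For $j=0$ this holds because a larger clique has minimum degree at least $\beta_0$, and for $j\ge1$ it is Lemma~\ref{lem:cert}. So $K^*$ is a maximum clique whenever it passes the test in Step~4. The remaining claims about arbitrary graphs follow from Lemma~\ref{lem:peel}.

Now let $G$ be random, and assume $\mathcal E$. By~\eqref{eq:basic} and Lemma~\ref{lem:stable}, both $\sigma$ and $\omega$ are $(1+o(1))N$. By Lemma~\ref{lem:outer}, every induced subgraph has a vertex of degree at most $2\omega$. Hence $\sigma-1\le\kappa\le2\omega$, which gives
\[
\kappa=\Theta(N)\qquad\text{and}\qquad N/4<\beta_0<\sigma-1 .
\]
Thus $U_0$ contains $V\cap D_0$. The vertex of largest radius in $U_0$ has inner degree at least $\beta_0$, so $U_0\subseteq D_{s_0}$ by~\eqref{eq:basic}. In particular, Step~1 takes $O(n+m+N^2)$ time.

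We apply Lemmas~\ref{lem:round} and~\ref{lem:time} to the three rounds in turn, and then Lemma~\ref{lem:time} with $t=1$ to Step~3. Up to constant factors, the parameters are as follows. In every row, $qs^{3/2}\ge N^{0.48}$ up to a constant factor, so Lemma~\ref{lem:time} applies.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & input level $s$ & class weight $q$ & cost $Nq^2s^{7/2}$ & output level $s'$\\
\hline
Round 1 & $1$ & $N^{0.48}$ & $N^{1.96}$ & $N^{-0.15}$\\
Round 2 & $N^{-0.15}$ & $N^{0.75}$ & $N^{1.975}$ & $N^{-0.24}$\\
Round 3 & $N^{-0.24}$ & $N^{0.9}$ & $N^{1.96}$ & $N^{-0.29}$\\
Step 3 & $N^{-0.29}$ & $N$ & $N^{1.985}$ & --\\
\hline
\end{tabular}
\end{center}
So Steps~2 and~3 take $O(N^2)$ time. The set $U_3$ still contains $V\cap D_0$, and $\beta_j<\sigma$ for all $j$. Hence $K^*$ passes the test in Step~4. Since $m\ge\binom\sigma2=\Omega(N^2)$, the total time is $O(n+m)$.

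The event $\mathcal E$ fails with probability $O(n^{-4})$, and the running time is always $n^{3+o(1)}$. So failures contribute $o(1)$ to the expectation.
\end{proof}

\section{Extending the Algorithm to All Parameters}
It remains to handle $\alpha\ge1$. Here cliques are small and enumeration suffices, as Bl\"asius et al.~\cite{bfk} observed. We include a short proof that gives an expected time bound without coordinates.

\begin{lemma}\label{lem:sparse}
There is an algorithm that finds a maximum clique in every graph and takes $O(n)$ expected time on $\mathcal G_{n,\alpha,C}$ for $\alpha\ge1$.
\end{lemma}
\begin{proof}
Order the vertices by repeatedly deleting a vertex of minimum degree. Let $k_v$ be the number of neighbors that come after $v$. For each $v$, test all subsets of these neighbors for being a clique. All adjacencies among them can be looked up in one batch, by radix sorting the required pairs together with the edges. So the running time is $O(n+m+\sum_vk_v^22^{k_v})$.

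Let $Q_k$ be the vertex set of the $k$-core, and note that $v\in Q_{k_v}$. Counting each edge at its outer endpoint gives, for $k\ge1$,
\[
\frac k2|Q_k|\le\sum_{v\in Q_k}\iota(v)\le\frac k4|Q_k|+\sum_{v:\ \iota(v)>k/4}\iota(v)
\le\frac k4|Q_k|+3^{-k}\sum_{v\in V}162^{\iota(v)} .
\]
The last step uses $\iota\le2^{\iota}3^{4\iota-k}$ for $\iota>k/4$. By Lemma~\ref{lem:inner} with $\gamma=1$ and $s_v\le R/2$, the variable $\iota(v)$ is binomial with mean $O(1)$, given the position of $v$. Hence $\mathbb E[162^{\iota(v)}]=O(1)$, and so $\mathbb E[m]=O(n)$ and $\mathbb E|Q_k|=O(3^{-k}n)$. The expected time is $O(n+n\sum_kk^2(2/3)^k)=O(n)$.
\end{proof}

We run the algorithms of Theorem~\ref{thm:dense} and Lemma~\ref{lem:sparse} in alternate steps, and stop as soon as one of them halts. This proves our main theorem.

\begin{theorem}\label{thm:main}
There is a single algorithm, given only the adjacency lists of a graph, with the following properties.
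\begin{enumerate}
\item[(a)] For every fixed $\alpha>0$ and $C$, it returns a maximum clique of a graph drawn from $\mathcal G_{n,\alpha,C}$ in $O(n+\mathbb E[m])$ expected time. For $\alpha>1/2$, this is $O(n)$.
\item[(b)] On every graph, it takes $n^{3+o(1)}$ time, and either returns a maximum clique or correctly reports that the graph is not admissible.
\end{enumerate}
\end{theorem}

\section{Conclusion}
We showed that the maximum clique problem on hyperbolic random graphs can be solved in linear expected time for every $\alpha>0$, without a geometric representation. For $\alpha<1$, we also determined the gap between the clique number and the size of the core up to a constant factor.

Two questions remain. First, our result is asymptotic. The algorithm relies on almost-linear maximum flow, the margins in its exponents are small, and we have not implemented it. It would be useful to obtain linear time from augmenting paths alone. Second, we do not know whether $(\omega-\sigma)/(N^{1/3}\log N)$ converges to a constant.

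\end{document}
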